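\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\numberwithin{equation}{section}

\begin{document}

\title[Biharmonic quadratic forms between spheres]
{A short proof of the classification of biharmonic quadratic forms between spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the classification, due to Ambrosie, Oniciuc and Ou, of the proper biharmonic quadratic forms $\Sp^1\to\Sp^n$, $\Sp^m\to\Sp^2$ and $\Sp^m\to\Sp^3$, where $m,n\geq 2$. First, we express the bitension field of a quadratic form through a single height function. This function is constant when the map is biharmonic, because otherwise a quadratic polynomial in one variable would equal a cubic one. Then, one matrix inequality leads to the Hopf fibration. The first step works in all dimensions and also reproves the structure theorem of Ambrosie and Oniciuc, without computer algebra.
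\end{abstract}

\maketitle

\section{Introduction}

A map $\phi:M\to N$ between Riemannian manifolds is harmonic when its tension field $\tau(\phi)=\trace\nabla\dd\phi$ is zero. For compact $M$, it is called biharmonic when it is a critical point of $E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,v_g$. By the first variation formula of G.Y.~Jiang \cite{J86}, this happens exactly when the bitension field
\begin{equation}\label{eq:jiang}
\tau_2(\phi)=\trace\nabla^2\tau(\phi)-\trace R^N\big(\dd\phi(\cdot),\tau(\phi)\big)\dd\phi(\cdot)
\end{equation}
vanishes. A biharmonic map is said to be proper if it is not harmonic. A basic example is the Hopf fibration, rescaled so that it takes values in a hypersphere of radius $1/\sqrt2$ of $\Sp^3$ (see \cite{O03} and \cite{LO07}):
\begin{equation}\label{eq:hopf}
\phi:\Sp^3\subset\mathbb{C}^2\to\Sp^3,\qquad
\phi(z,w)=\frac1{\sqrt2}\left(2z\overline w,\ |z|^2-|w|^2,\ |z|^2+|w|^2\right).
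\end{equation}

A map between spheres whose components are homogeneous polynomials of degree $2$, as in \eqref{eq:hopf}, is called a quadratic form. The main result of R.~Ambrosie, C.~Oniciuc and Y.-L.~Ou in \cite{AOO23} is the list of all proper biharmonic quadratic forms with domain $\Sp^1$, or with target $\Sp^2$ or $\Sp^3$. They compute the bitension field for polynomial maps of any degree and specialize it to degree $2$. They then determine all quadratic forms in the relevant dimensions and test each one. For this they rely on theorems of R.~Wood \cite{W68} and S.~Chang \cite{C98}, together with either a theorem of P.Y.H.~Yiu \cite{Y86} or a case-by-case solution of the equations for the coefficients.

The work closest to ours is the later paper \cite{AO24} of Ambrosie and Oniciuc. They proved that, in all dimensions, a proper biharmonic quadratic form is a harmonic map into a hypersphere of radius $1/\sqrt2$, answering a question raised in \cite{AOO23}. Combined with known results on harmonic quadratic forms, this is the shortest earlier route to the classification that we know of. Their proof starts from the bitension formula of \cite{AOO23} and turns it into a vector-valued polynomial identity of degree $6$. After diagonalizing the energy density, they compute several families of coefficients with \textit{Mathematica} and examine the resulting cases.

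In the present proof, one scalar equation replaces this analysis. A quadratic form $\phi$ is the sum of a constant vector $c$ and an eigenfunction of the Laplacian. Its bitension field can therefore be found directly from \eqref{eq:jiang}, in terms of $u=\langle c,\phi\rangle$ (see Proposition~\ref{p:bitension}). Comparing degrees in the equation $\langle\tau_2(\phi),c\rangle=0$ shows that $u$ is constant, and the result of \cite{AO24} follows (see Theorem~\ref{t:structure}). Next, we obtain the Hopf fibration as the equality case of a matrix inequality (see Proposition~\ref{p:hopf}). In the last section we read off the three parts of the classification (see Theorems~\ref{t:circle}, \ref{t:S2} and~\ref{t:S3}).

We use only formula \eqref{eq:jiang}, the eigenvalue of the spherical harmonics of degree $2$, and linear algebra. Neither the bitension formulas of \cite{AOO23} nor any result of \cite{AO24,C98,W68,Y86} is needed. Splitting a map into a constant and eigenfunctions is the idea behind B.-Y.~Chen's theory of finite type \cite{C84}, which was applied to biharmonic submanifolds of spheres in \cite{BMO08}.

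\textbf{Conventions.} All spheres $\Sp^m\subset\R^{m+1}$ have radius $1$, and their curvature tensor is $R(X,Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$. On functions, $\Delta=-\trace\nabla\dd$. We regard a map $\phi$ into $\Sp^n$, and the sections of $\phi^{-1}T\Sp^n$, as $\R^{n+1}$-valued functions. Then $\nabla_X\sigma$ and $\tau(\phi)$ are the components orthogonal to $\phi$ of $X\sigma$ and $-\Delta\phi$, respectively. For symmetric matrices, $P\leq Q$ means that $Q-P$ is positive semidefinite.

\section{The biharmonic equation for quadratic forms}

Let $\phi:\Sp^m\to\Sp^n$, $m\geq1$, $n\geq 2$, be a quadratic form, that is,
$$
\phi(x)=\big(\langle A_1x,x\rangle,\ldots,\langle A_{n+1}x,x\rangle\big)
$$
with $A_1,\ldots,A_{n+1}$ real symmetric matrices of order $m+1$. We call $\phi$ a \emph{quadratic eigenmap} if all these matrices have trace zero. Put
$$
c=\frac{1}{m+1}\left(\tr A_1,\ldots,\tr A_{n+1}\right),\qquad
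u=\langle c,\phi\rangle,\qquad \lambda=2(m+1).
$$
The matrices $A_i-c_iI$ have trace zero, so the components of $\phi-c$ are restrictions of harmonic homogeneous polynomials of degree $2$. Every such restriction $h$ satisfies $\Delta h=\lambda h$ on $\Sp^m$. Hence
\begin{equation}\label{eq:type}
\Delta\phi=\lambda(\phi-c).
\end{equation}
Integrating, we see that $c$ is the mean value of $\phi$.

\begin{proposition}\label{p:bitension}
Every quadratic form $\phi$ satisfies
\begin{gather}
|\dd\phi|^2=\lambda(1-u),\qquad \tau(\phi)=\lambda(c-u\phi),\label{eq:tau}\\
\tau_2(\phi)=\lambda(1-2u)\,\tau(\phi)-2\lambda\,\dd\phi(\grad u).\label{eq:tau2}
\end{gather}
\end{proposition}

\begin{proof}
Since $|\phi|=1$, we have $|\dd\phi|^2=\langle\Delta\phi,\phi\rangle$. Thus the formulas \eqref{eq:tau} are the normal and tangential parts of \eqref{eq:type}.

Differentiating $\tau(\phi)=\lambda(c-u\phi)$ and discarding the multiple of $\phi$, we get $\nabla_X\tau(\phi)=-\lambda u\,\dd\phi(X)$. Therefore
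$$
\trace\nabla^2\tau(\phi)=-\lambda\,\dd\phi(\grad u)-\lambda u\,\tau(\phi).
$$
Also, $\langle\tau(\phi),\dd\phi(X)\rangle=\lambda\langle c,\dd\phi(X)\rangle=\lambda\,Xu$. So, for an orthonormal frame $\{X_i\}$,
\begin{align*}
-\trace R\big(\dd\phi(\cdot),\tau(\phi)\big)\dd\phi(\cdot)
&=|\dd\phi|^2\tau(\phi)-\sum_i\langle\tau(\phi),\dd\phi(X_i)\rangle\,\dd\phi(X_i)\\
&=\lambda(1-u)\,\tau(\phi)-\lambda\,\dd\phi(\grad u).
\end{align*}
The sum of the last two formulas is \eqref{eq:tau2}.
\end{proof}

We can now give a new proof of the following result.

\begin{theorem}[\cite{AO24}]\label{t:structure}
For a quadratic form $\phi:\Sp^m\to\Sp^n$, the following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is proper biharmonic;
\item[(ii)] $u\equiv1/2$, that is, $|\dd\phi|^2\equiv m+1$;
\item[(iii)] up to an orthogonal transformation of the target, $\phi=\frac1{\sqrt2}(\psi,1)$, where $\psi:\Sp^m\to\Sp^{n-1}$ is a quadratic eigenmap.
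\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By \eqref{eq:tau} and \eqref{eq:tau2}, the equation $\langle\tau_2(\phi),c\rangle=0$ reads
\begin{equation}\label{eq:cubic}
2|\grad u|^2=\lambda(1-2u)\left(|c|^2-u^2\right).
\end{equation}
On the other hand, $u(x)=\langle Cx,x\rangle$ with $C=\sum_ic_iA_i$, so $\grad u=2(Cx-ux)$. Suppose that $C$ has two eigenvalues $\alpha<\beta$, and let $x$ run over the unit circle of the plane spanned by two corresponding eigenvectors. On this circle $u$ takes every value in $[\alpha,\beta]$, and $C^2x=(\alpha+\beta)Cx-\alpha\beta x$, so that
$$
|\grad u|^2=4\left(\langle C^2x,x\rangle-u^2\right)=4(u-\alpha)(\beta-u).
$$
Then \eqref{eq:cubic} says that a polynomial of degree $2$ and a polynomial of degree $3$ agree on $[\alpha,\beta]$, which is impossible. Hence $C$ is a multiple of $I$, and $u$ is constant. Now \eqref{eq:tau2} becomes $(1-2u)\tau(\phi)=0$. Since $\phi$ is not harmonic, $u=1/2$.

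(ii)$\Rightarrow$(iii). The mean value of $u=\langle c,\phi\rangle$ is $|c|^2$, so $|c|^2=1/2$. Rotate the target so that $c=(0,\ldots,0,1/\sqrt2)$. Then $A_1,\ldots,A_n$ have trace zero, and the last component of $\phi$ is $\sqrt2\,u=1/\sqrt2$.

(iii)$\Rightarrow$(i). Here $c=(0,\ldots,0,1/\sqrt2)$ and $u\equiv1/2$. Thus $\tau_2(\phi)=0$ by \eqref{eq:tau2}, while $|\tau(\phi)|^2=\lambda^2(|c|^2-u^2)=\lambda^2/4\neq0$.
\end{proof}

\begin{remark}
The implication (iii)$\Rightarrow$(i) is a special case of a theorem of E.~Loubeau and C.~Oniciuc \cite{LO07}. The formulas \eqref{eq:tau} are known, in matrix notation (see \cite{AOO23,AO24}). Although we do not need it, the matrix expression of $\tau_2(\phi)$ used in those papers also follows from \eqref{eq:tau2}. Indeed, let $S=\sum_iA_i^2$ and $s=\langle Sx,x\rangle$. The Euclidean Laplacian of the identity $\sum_i\langle A_ix,x\rangle^2=|x|^4$ gives $2S=(m+3)I-(m+1)C$. Hence $(m+1)u=m+3-2s$, and the $i$-th component of \eqref{eq:tau2} is
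$$
4(4s-m-5)\big(\tr A_i-(m+3-2s)\phi^i\big)+32\big(\langle A_iSx,x\rangle-s\,\phi^i\big).
$$
In particular, $C$ has the same eigenvectors as the matrix $S$ diagonalized in \cite{AO24}.
\end{remark}

\section{Quadratic eigenmaps into the 2-sphere}

The next statement is known: it is a consequence of the results of \cite{C98} and \cite{W68} on arbitrary quadratic forms (see also \cite{T87} for $m=3$). The vanishing of the traces allows a direct proof. Its last step is the usual normal form of a Clifford system (compare \cite{O97}).

\begin{proposition}\label{p:hopf}
Let $\psi:\Sp^m\to\Sp^2$, $m\geq2$, be a quadratic eigenmap. Then $m=3$ and, up to an orthogonal transformation of the domain, $\psi$ is the Hopf fibration
$$
\psi(z,w)=\left(2z\overline w,\ |z|^2-|w|^2\right).
$$
\end{proposition}

\begin{proof}
Let $B_1,B_2,B_3$ be the matrices of $\psi$. By homogeneity, $\sum_i\langle B_ix,x\rangle^2=|x|^4$ on $\R^{m+1}$. Applying the Euclidean Laplacian and using $\tr B_i=0$, we get $8\sum_i|B_ix|^2=4(m+3)|x|^2$, that is,
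\begin{equation}\label{eq:sum}
B_1^2+B_2^2+B_3^2=\frac{m+3}{2}\,I.
\end{equation}
For a unit vector $y\in\R^3$ we have $|\langle y,\psi\rangle|\leq1$ on $\Sp^m$. So the eigenvalues of $\sum_iy_iB_i$ lie in $[-1,1]$, and
\begin{equation}\label{eq:bound}
(y_1B_1+y_2B_2+y_3B_3)^2\leq I.
\end{equation}
In particular $B_i^2\leq I$, and \eqref{eq:sum} gives $m\leq3$.

Suppose that $m=2$. The three eigenvalues of $B_i$ add up to zero, so they can be listed as $a$, $b$, $-(a+b)$ with $ab\geq0$. Then $\tr B_i^2\leq2(a+b)^2\leq2$, and the trace of \eqref{eq:sum} gives $15/2\leq6$, a contradiction.

Thus $m=3$, and \eqref{eq:sum} forces $B_i^2=I$ for each $i$. For $i\neq j$, inequality \eqref{eq:bound} gives $(B_i\pm B_j)^2\leq2I$, that is, $\pm(B_iB_j+B_jB_i)\leq0$. Hence $B_iB_j=-B_jB_i$.

Consequently, the orthogonal involutions $B_1$ and $B_2$ interchange the $(\pm1)$-eigenspaces of $B_3$, which are therefore planes. Let $e_1,e_2$ be an orthonormal basis of the $(+1)$-eigenspace. In the orthonormal basis $e_1,e_2,B_1e_1,B_1e_2$ of $\R^4$,
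$$
B_1=\begin{bmatrix}0&I\\ I&0\end{bmatrix},\qquad
B_2=\begin{bmatrix}0&J\\ J^t&0\end{bmatrix},\qquad
B_3=\begin{bmatrix}I&0\\ 0&-I\end{bmatrix}.
$$
Here $J$ is orthogonal because $B_2^2=I$, and $J^t=-J$ because $B_1B_2=-B_2B_1$. After changing the sign of $e_2$ if necessary, $J$ is multiplication by $\sqrt{-1}$ on $\R^2=\mathbb{C}$. Then
$$
\psi(z,w)=\left(2\langle z,w\rangle,\ 2\langle z,Jw\rangle,\ |z|^2-|w|^2\right)=\left(2z\overline w,\ |z|^2-|w|^2\right),
$$
as claimed.
\end{proof}

\section{Classification of proper biharmonic quadratic forms}

We now deduce the three classification theorems of \cite{AOO23}.

\begin{theorem}\label{t:circle}
Let $n\geq2$, and fix any $a,\gamma\in\R^n$ with $|a|^2=1$, $|\gamma|^2=1/2$ and $\langle a,\gamma\rangle=0$. A quadratic form $\phi:\Sp^1\to\Sp^n$ is proper biharmonic if and only if, up to an orthogonal transformation of the target,
\begin{equation}\label{eq:circle}
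\phi(x,y)=\left(x^2,\ y^2a+2xy\,\gamma\right).
\end{equation}
In this case its image is a circle of radius $1/\sqrt2$.
\end{theorem}

\begin{proof}
A quadratic eigenmap defined on $\Sp^1$ has the form $\psi(\cos t,\sin t)=\cos2t\,v_1+\sin2t\,v_2$, and this vector has length $1$ for all $t$ exactly when $v_1,v_2$ are orthonormal. By Theorem~\ref{t:structure}, the proper biharmonic quadratic forms are therefore the maps
$$
\phi(\cos t,\sin t)=\cos2t\,f_1+\sin2t\,f_2+f_3,
$$
where $f_1,f_2,f_3\in\R^{n+1}$ are mutually orthogonal and have length $1/\sqrt2$. Each of them traces a circle of radius $1/\sqrt2$, and any two differ by an orthogonal transformation of $\R^{n+1}$. The choice $f_1=\frac12(1,-a)$, $f_2=(0,\gamma)$, $f_3=\frac12(1,a)$ gives \eqref{eq:circle}.
\end{proof}

\begin{theorem}\label{t:S2}
For $m\geq2$, no quadratic form $\Sp^m\to\Sp^2$ is proper biharmonic.
\end{theorem}

\begin{proof}
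Otherwise, Theorem~\ref{t:structure} gives a quadratic eigenmap $\psi:\Sp^m\to\Sp^1$. Then $(\psi,0)$ is a quadratic eigenmap into $\Sp^2$ whose last component is zero, contrary to Proposition~\ref{p:hopf}.
\end{proof}

\begin{theorem}\label{t:S3}
For $m\geq2$, a quadratic form $\phi:\Sp^m\to\Sp^3$ is proper biharmonic if and only if $m=3$ and, up to orthogonal transformations of the domain and of the target, $\phi$ is the map \eqref{eq:hopf}.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:structure}, $\phi$ is proper biharmonic if and only if, up to an orthogonal transformation of the target, $\phi=\frac1{\sqrt2}(\psi,1)$ for a quadratic eigenmap $\psi:\Sp^m\to\Sp^2$. The Hopf fibration is such an eigenmap. By Proposition~\ref{p:hopf}, it is the only one up to an orthogonal transformation of the domain.
\end{proof}

\begin{remark}
In \cite{AOO23} the map \eqref{eq:hopf} is written on the sphere of radius $\sqrt2$, and uniqueness is stated up to homotheties. Rescaling the metrics by constants affects neither harmonicity nor biharmonicity, so Theorem~\ref{t:S3} contains that statement.
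\end{remark}

\end{document}
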